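# The exact error–dissipation front of energy-relay proofreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** An enzyme can correct errors without fuel if it stores free energy from one catalytic event and spends it on checking the next substrate. For Hopfield's six-state version of this energy relay, the trade-off between error and entropy production is known from numerical optimisation. Here we determine the trade-off exactly over all relays with one catalytic step, of any size and topology, given only the range of selectivities of their transition states. We prove an explicit lower bound on the entropy production and construct networks that approach it at every error below the equilibrium value. The optimal front has no error floor. At high accuracy, each e-fold reduction of the error costs a fixed amount of entropy, which we obtain in closed form. For the six-state scheme, we prove that the logarithmic divergence at the minimal error has amplitude exactly three and compute its additive constant. We also show that the relay switches on strictly before the Michaelis-Menten error limit is reached.

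## I. Introduction

Cells select substrates far more accurately than binding energies alone would allow. Hopfield and Ninio explained this by kinetic proofreading (KPR), in which hydrolysis of a fuel molecule pays for a second inspection of the substrate [1,2]. Hopfield later showed that the fuel is dispensable [3]. In energy-relay proofreading (ERPR), product formation leaves the enzyme in a metastable conformation, whose relaxation drives the rejection of a wrong substrate in the next round. Multi-step extensions were considered soon afterwards [4].

Berx and Proesmans analysed the six-state relay within stochastic thermodynamics [5]. They computed its minimal error in the forward-driven limit and obtained Pareto fronts with a genetic algorithm. They identified an ERPR regime, a mixed regime with a phase transition, and a Michaelis-Menten (MM) regime. They also fitted a logarithmic divergence of the entropy production, with amplitude $3.01\pm0.01$. This leaves open what the fronts are exactly, and which of their features are limits on fuel-free proofreading rather than properties of one small network.

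For fuel-driven proofreading, optimal costs have been obtained for prescribed architectures [6–10], and general thermodynamic bounds are known for copying [11]. Wong, Amir and Gunawardena proposed a bound for arbitrary networks with a single free enzyme state [12]. Ravi recently proved it using dual certificates, and optimised the total dissipation over topologies in linear response [13]. A relay needs several free states and lies outside that class. To our knowledge, its optimal trade-off over all topologies has not been determined.

We solve this problem at arbitrary distance from equilibrium. We use the standard mapping of reversible Markov chains to resistor networks [14], together with an idea from structural mechanics. Michell certified optimal trusses by a virtual displacement field whose extremal directions give the layout of the bars [15,16]. Our test functions play the role of that field, and their fan-and-net geometry is modelled on Michell's cantilevers.

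Section II defines the networks and reduces the optimisation to a planar problem. Section III states the optimal front. Section IV treats the three regimes of the six-state scheme, Sec. V compares the results, and Sec. VI concludes. The proofs are in the appendices.

## II. Energy relay networks and Pareto fronts

A *relay network* has finitely many free conformations, one of which is called $E'$, and finitely many bound states. Bound states come in pairs, carrying the right ($R$) or the wrong ($W$) substrate. One pair, $ER$ and $EW$, is catalytic: each member releases product irreversibly at rate $F$ and returns the enzyme to $E'$.

All other transitions are reversible and form a connected graph. Since no fuel is consumed, their rates obey detailed balance with respect to Boltzmann weights $\pi_i$, which absorb the substrate concentrations. Each transition therefore has a conductance $c_{ij}=\pi_ik_{ij}=\pi_jk_{ji}$.

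A transition $e$ involving a bound state has an $R$ copy and a $W$ copy, and substrates are exchanged only through free states. Its *selectivity* $\theta_e=c_e^W/c_e^R$ is the Boltzmann factor of the gap between the two transition states. We impose only

$$\theta_-\le\theta_e\le\theta_+,\qquad \pi_{EW}=\mathrm e^{-\gamma}\pi_{ER},\tag{1}$$

with fixed $0<\theta_-<\theta_+$ and $\gamma>0$.

Hopfield's scheme has the transitions $k:E'\leftrightarrow E'S$, $h:E'S\leftrightarrow ES$, $\ell:E'S\leftrightarrow E$ and $m:E\leftrightarrow ES$, for $S\in\{R,W\}$. The rates of Ref. [5] give

$$\theta_k=\kappa\equiv \mathrm e^{-\delta},\qquad \theta_h=\theta_m=g\equiv \mathrm e^{-\gamma},\qquad \theta_\ell=p\equiv \mathrm e^{\delta_p},\tag{2}$$

where $\delta,\delta_p\ge0$ are the initial and proofreading discrimination parameters. The four conductances and $F$ are free, up to the unit of time. The scheme satisfies (1) with $\theta_-=\mathrm e^{-\bar\delta}$ and $\theta_+=\mathrm e^{\delta_p}$, where $\bar\delta=\max\{\delta,\gamma\}$.

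### A. Kinetic and thermodynamic observables

Let $P_i$ be the steady state, $J_S=FP_{ES}$ the production fluxes, and $J=J_R+J_W$. As in Refs. [5,8], the error and the entropy production per product are

$$\eta=\frac{J_W}{J},\qquad \Delta\sigma=\frac1J\sum_{i<j}(k_{ij}P_i-k_{ji}P_j)\ln\frac{k_{ij}P_i}{k_{ji}P_j},\tag{3}$$

where the sum omits catalysis. We consider errors below $\eta_{\rm eq}=1/(1+\mathrm e^\gamma)$ and write

$$q=\frac{\eta}{1-\eta},\qquad r=\mathrm e^\gamma q<1 .$$

In terms of the potentials $u_i=P_i/\pi_i$, a transition carries the current $c_{ij}(u_i-u_j)$ and has affinity $\ln(u_i/u_j)$. The reversible network has a source $J$ at $E'$ and sinks $J_R,J_W$ at $ER,EW$, and $u_{EW}/u_{ER}=r$. Summation by parts gives

$$\Delta\sigma=\ln\frac{u_{E'}}{u_{ER}}+\eta\ln\frac1r .\tag{4}$$

By the maximum principle, $u$ is largest at the source and smallest at a sink. Hence $u_{EW}\le u_i\le u_{E'}$ for all $i$. Also $u_{ER}<u_{E'}$, because $ER$ receives a positive current.

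### B. Pareto optimal fronts

By the *front* we mean the infimum of $\Delta\sigma$ at given $\eta$. Its non-dominated points form the Pareto front.

Represent each bound pair $(BR,BW)$ by the point

$$x=\frac{u_{BR}-u_{ER}}{u_{ER}-u_{EW}},\qquad y=\frac{u_{BW}-u_{EW}}{u_{ER}-u_{EW}} .\tag{5}$$

For a free state, use its single potential in both formulas. All points then lie in the quadrant $x\ge-1$, $y\ge0$. The catalytic pair is at the origin, free states are on the *diagonal* $y=x+1$, and $E'$ is at $(X,X+1)$ for some $X>0$. Equation (4) becomes

$$\Delta\sigma=\Sigma(\eta,X)\equiv\ln[1+(1-r)X]+\eta\ln\frac1r .\tag{6}$$

Finding the front therefore amounts to minimising $X$ at fixed $\eta$.

Up to a common factor, an edge carries the currents $(j^R,j^W)=c\,(\Delta x,\theta\Delta y)$, where $\Delta$ denotes tail minus head. A transition between two free states fits this form if its conductance is split in the ratio $1:\theta_-$. Away from the source and sinks, both currents are conserved at bound nodes, while only their sum is conserved at free nodes.

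Conversely, any such planar flow with $0<\eta<\eta_{\rm eq}$ is the steady state of a relay network. Set $u=1+(1-r)x$ on $R$ states and $u=r+(1-r)y$ on $W$ states; the two expressions agree on free states. Rescale the currents by $1-r$, choose any weights obeying (1), and put $k_{ij}=c_{ij}/\pi_i$ and $F=J_R/\pi_{ER}$.

Taking $\pi_{ER}\to\infty$ in this construction sends the normalised speed $J/F$ to one without changing $\eta$ or $\Delta\sigma$. The speed thus decouples, as noted in Ref. [5].

## III. The optimal trade-off over all networks

The front is expressed through the constants

$$\chi=\Big(\frac{\theta_+}{\theta_-}\Big)^{1/4},\quad \nu=\frac1\chi\sqrt{\frac{1+\theta_+}{1+\theta_-}},\quad \eta_0=\frac{\chi\nu-1}{\chi^2-1},\quad X_0=\frac{\chi\nu+1}{\chi^2-1},\tag{7}$$

and $\Omega=\chi+1/\chi$. Note that $1/\chi<\nu<\chi$. With $I_n$ the modified Bessel functions, define

$$\tau(t)=\frac1t\sum_{n\ge1}n\,\nu^{n-1}I_n(2t),\tag{8}$$

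$$\begin{aligned}
H(t)&=\eta_0\Big[1-(\chi-\nu)\int_0^t\mathrm e^{-\Omega s}\tau(s)\,ds\Big],\\
G(t)&=X_0\Big[1+(\chi+\nu)\int_0^t\mathrm e^{\Omega s}\tau(s)\,ds\Big].
\end{aligned}\tag{9}$$

As $t$ runs from $0$ to $\infty$, $H$ decreases from $\eta_0$ to zero and $G$ increases from $X_0$ to infinity (Appendix C).

The simplest network is the MM scheme, a single edge of selectivity $\theta_-$ from $E'$ to the origin. It has $q=\theta_-(1+1/X)$, that is,

$$X=X_{\rm MM}(\eta)\equiv\frac{\theta_-}{q-\theta_-},\qquad \eta>\eta_M\equiv\frac{\theta_-}{1+\theta_-}.\tag{10}$$

We set $X_{\rm MM}=\infty$ for $\eta\le\eta_M$. One has $\eta_0>\eta_M$ and $X_{\rm MM}(\eta_0)=X_0$, so the two curves join into a continuous, strictly decreasing function

$$X_*(\eta)=\begin{cases}X_{\rm MM}(\eta),&\eta\ge\eta_0,\\[2pt] G\big(H^{-1}(\eta)\big),&\eta<\eta_0.\end{cases}\tag{11}$$

Our main result is the following. *Every relay network with $\eta<\eta_{\rm eq}$ satisfies*

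$$\boxed{\;\Delta\sigma\ \ge\ \Delta\sigma_*(\eta)\equiv\ln\big[1+(1-r)X_*(\eta)\big]+\eta\ln\frac1r\;}\tag{12}$$

*and every point $(\eta,\Delta\sigma_*(\eta))$ with $0<\eta<\eta_{\rm eq}$ is a limit of points realised by finite relay networks.*

The inequality is proved in Appendix A. For $\eta\ge\eta_0$ the MM scheme attains it, so no added structure can help there.

For $\eta<\eta_0$, Appendix B constructs triangular networks with $n+1$ free conformations that approach the front to within $O(n^{-2})$. Each free conformation feeds its own chain of steps of selectivity $\theta_-$, ending at the catalytic state. Steps of selectivity $\theta_+$ pass the complex from one chain to the next, until it either reaches catalysis or releases its substrate. For $n=1$ this graph is Hopfield's.

At high accuracy the front obeys (Appendix C)

$$\lim_{\eta\to0}\frac{\Delta\sigma_*(\eta)}{\ln(1/\eta)}=\alpha_*=\frac{(\chi+\bar\nu)(\chi\bar\nu+1)}{(\chi-\bar\nu)(\chi\bar\nu-1)},\qquad \bar\nu=\max\{1,\nu\}.\tag{13}$$

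For the selectivity range of Hopfield's scheme, $\nu^2=\cosh(\delta_p/2)/\cosh(\bar\delta/2)$. Therefore

$$\alpha_*=\coth^2\frac{\bar\delta+\delta_p}{8}\qquad\text{for }\delta_p\le\bar\delta .\tag{14}$$

For $\delta_p>\bar\delta$ the branch $\bar\nu=\nu$ applies. As $\delta_p\to\infty$ it tends to $(1+\sqrt{\eta_M})/(1-\sqrt{\eta_M})$. Even with perfectly selective rejection, an e-fold gain in accuracy thus costs more than $k_BT$ asymptotically.

## IV. Trade-offs and scaling laws for Hopfield's scheme

We now restrict to the six-state scheme (2), with $\delta+\delta_p>0$. Appendix D shows that its front is

$$\Delta\sigma_H(\eta)=\Sigma\big(\eta,\min\{X_{\rm MM}(\eta),X_{\rm rel}(\eta)\}\big),\tag{15}$$

where the relay branch $X_{\rm rel}$ is defined as follows.

Take $\mu,w_1,w_3\in(0,1)$ and $w_2\in(0,\mu)$, and assign to the four edges the slopes

$$s_h=\mu,\quad s_k=\frac{1-\mu w_1}{1-w_1},\quad s_\ell=\frac{\mu-w_2}{1-w_2},\quad s_m=\frac{1-\mu w_3}{1-w_3}.\tag{16}$$

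The wrong fraction of the current on edge $e$ is $\eta_e=\theta_es_e/(1+\theta_es_e)$. Call the parameters *admissible* if $\eta_h<\eta_k<\eta_\ell$. The proofreading cost $C$, which is the current through $\ell$ per product, the error and $X$ are then

$$C=\frac{\eta_k-\eta_h}{\eta_\ell-\eta_h},\qquad \eta=\eta_h+C(\eta_m-\eta_h),\qquad X=\frac{(w_1w_2w_3)^{-1}-1}{1-\mu}.\tag{17}$$

The function $X_{\rm rel}(\eta)$ is the infimum of $X$ over admissible parameters with error $\eta$.

### A. ERPR regime

For $\delta\le\gamma$ only the relay branch exists. Here, and more generally whenever $\delta<2\gamma+\delta_p$, the infimum of the error over all rates and the corresponding cost are

$$\eta_E=\eta_{\rm eq}\Big[1-\frac{(\sqrt p-\sqrt\kappa)^2}{(1+\kappa)(p-g)}\Big],\qquad C_E=\frac{(\sqrt{\kappa p}-g)(1+\sqrt{\kappa p})}{(1+\kappa)(p-g)}.\tag{18}$$

These are the forward-limit values of Ref. [5], which are therefore globally optimal. As $\eta\downarrow\eta_E$,

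$$\Delta\sigma_H=3\ln\frac{3(\eta_{\rm eq}-\eta_E)}{\eta-\eta_E}+2\ln C_E-D(\eta_E\Vert\eta_{\rm eq})+o(1),\tag{19}$$

where $D(\eta\Vert\eta')=\eta\ln\frac{\eta}{\eta'}+(1-\eta)\ln\frac{1-\eta}{1-\eta'}$.

The fitted amplitude is thus exactly three. It counts the steps that must become irreversible: binding to $E'$, rejection, and rebinding to $E$. At the optimum, each accounts for one third of the excess error.

### B. ERPR + MM regime

For $\gamma<\delta<2\gamma+\delta_p$ the two branches compete. Let $\eta_c$ be the supremum of the errors below $\eta_{\rm eq}$ at which the relay branch is strictly cheaper. Then

$$\frac1{1+\mathrm e^\delta}=\eta_M<\eta_c\le\frac1{1+\mathrm e^\delta-\mathrm e^\gamma}.\tag{20}$$

The switch lies strictly above $\eta_M$, where Ref. [5] located it numerically. The window can be narrow: for $\gamma=2$ and $\delta=4$, Eq. (20) gives $0.0179<\eta_c<0.0208$.

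For $\delta>\gamma+\ln2$ the upper bound is below $\eta_{\rm eq}$, so the front contains an exact MM segment. For $\delta$ sufficiently close to $\gamma$, by contrast, the relay is cheaper at every attainable $\eta<\eta_{\rm eq}$, and no switch occurs.

### C. MM regime

For $\delta\ge2\gamma+\delta_p$ the relay branch is never cheaper, at any error. The entire front is $\Sigma(\eta,X_{\rm MM}(\eta))$ and is independent of $\delta_p$.

## V. Optimal relay versus single-step schemes

Two prominent features of the six-state front disappear when the topology is optimised.

The first is the error floor. Hopfield's relay cannot pass $\eta_E$, and single-step KPR cannot pass $1/(1+\mathrm e^{\bar\delta+\gamma+\delta_p})$ [5]. By Eq. (12), larger fuel-free networks with the same range of selectivities pass both values at finite dissipation.

The second is the cusp seen in the mixed regime in Ref. [5]. On both sides of $\eta_0$, Eqs. (9) and (10) give the same slope,

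$$\frac{d\eta}{dX}=-\frac{\eta_0(1-\eta_0)}{X_0(X_0+1)} .$$

The optimal front is therefore continuously differentiable where the relay sets in.

The relay can also become useful much earlier. For $(\gamma,\delta,\delta_p)=(2,4,2)$, Hopfield's scheme follows the MM curve at least down to $\eta\approx0.021$ and diverges at $\eta_E\approx0.012$. The optimal front leaves the MM curve at $\eta_0\approx0.098$ and continues to zero error, with $\alpha_*=\coth^2(3/4)\approx2.48$.

## VI. Conclusions

Equation (12) gives the least dissipation at which a relay with one catalytic step can reach a prescribed error. It depends only on the binding discrimination and the two extreme selectivities. Fuel-free proofreading has no intrinsic accuracy limit, and its optimal cost grows as $\alpha_*\ln(1/\eta)$. For Hopfield's scheme, the same method derives the numerically observed scaling law and corrects the position of the switch.

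The lower bound holds for any enzyme in the class. Approaching it requires that either extreme selectivity can be assigned to any step, which a real enzyme may not allow. Networks with several catalytic steps, with fuel, or with bounded absolute rates are not covered. For the six-state scheme, we have not shown that the two branches cross at most once.

## Appendix A: Proof of the lower bound

### 1. Test functions

Suppose that functions $\varphi,\psi$ on the quadrant satisfy:

- (i) $\varphi=\psi$ at every free node;
- (ii) $\varphi(0,0)=0$ and $\psi(0,0)=-1$;
- (iii) $\Delta x\,\Delta\varphi+\theta\,\Delta y\,\Delta\psi\ge0$ for any two points and all $\theta\in[\theta_-,\theta_+]$.

Sum $j^R\Delta\varphi+j^W\Delta\psi$ over the edges and collect terms by node. Current conservation and (i) remove every node except $E'$ and the origin. With (ii),

$$\sum_e\big(j_e^R\Delta\varphi+j_e^W\Delta\psi\big)=J\,[\eta+\varphi(X,X+1)].\tag{A1}$$

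Each term on the left is non-negative by (iii). Hence $\eta\ge-\varphi(X,X+1)$.

We shall use the following consequences of (7), with $\rho_0=1+1/X_0$:

$$X_0+1=\frac{\chi(\chi+\nu)}{\chi^2-1},\qquad 1-\eta_0=\frac{\chi(\chi-\nu)}{\chi^2-1},\qquad \frac{\eta_0}{1-\eta_0}=\theta_-\rho_0 .\tag{A2}$$

The last follows from $\chi^2\nu^2(1+\theta_-)=1+\chi^4\theta_-$.

### 2. Two auxiliary functions

Let $K_n(a,b)$ be the coefficient of $z^n$ in $\exp(bz+a/z)$. Then $\partial_aK_n=K_{n+1}$ and $\partial_bK_n=K_{n-1}$. For $a,b>0$ one has $K_n=(b/a)^{n/2}I_n(2\sqrt{ab})$. Define the entire functions

$$T=\sum_{n\ge0}\nu^n(K_n-K_{n+2}),\qquad S=\sum_{n\ge0}\nu^n(K_{n-1}-K_{n+1}).$$

They satisfy

$$\partial_bT=S,\qquad \partial_aS=T,\qquad T(a,0)=1,\qquad S-\nu T=K_{-1}-K_1 .\tag{A3}$$

Since $I_n$ decreases with $n\ge0$ and $I_{-1}=I_1$, we have $T>0$ and $S\ge\nu T$ on the wedge $0\le b\le a$. On $a=b=t$ we have $S=\nu T$. There also $T=\tau(t)$, by the recurrence $I_{n-1}(2t)-I_{n+1}(2t)=nI_n(2t)/t$.

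### 3. Construction

We define $(\varphi,\psi)$ on four regions that tile the quadrant.

*The net.* On the wedge, set

$$\begin{aligned}
dx&=X_0\,\mathrm e^{\chi a+b/\chi}\,(\chi T\,da+S\,db),\\
dy&=(X_0+1)\,\mathrm e^{a/\chi+\chi b}\,(\chi^{-1}T\,da+S\,db),\\
d\varphi&=\eta_0\,\mathrm e^{-\chi a-b/\chi}\,(\chi T\,da-S\,db),\\
d\psi&=(1-\eta_0)\,\mathrm e^{-a/\chi-\chi b}\,(-\chi^{-1}T\,da+S\,db),
\end{aligned}\tag{A4}$$

with $(x,y,\varphi,\psi)=(X_0,X_0+1,-\eta_0,-\eta_0)$ at $a=b=0$. All four forms are closed by (A3). Integrating along $a=b=t$ and using (A2) gives

$$x=G(t),\qquad y=G(t)+1,\qquad \varphi=\psi=-H(t).\tag{A5}$$

Integrating along $b=0$ gives

$$(x,y,\varphi,\psi+1)=V(a)\equiv\big(X_0\mathrm e^{\chi a},\,(X_0+1)\mathrm e^{a/\chi},\,-\eta_0\mathrm e^{-\chi a},\,(1-\eta_0)\mathrm e^{-a/\chi}\big).\tag{A6}$$

This boundary is the strictly concave curve $y=\Gamma(x)=(X_0+1)(x/X_0)^{1/\chi^2}$.

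The function $x$ increases strictly in $a$ and $b$, and is unbounded in $a$. Each level set $x={\rm const}>X_0$ is therefore a curve $a(b)$ running from $b=0$ to $a=b$. Along it $y$ increases strictly, because

$$x_ay_b-x_by_a=X_0(X_0+1)\,\mathrm e^{\Omega(a+b)}(\chi-\chi^{-1})\,TS>0 .$$

Thus $(a,b)$ are smooth coordinates on the region $x\ge X_0$, $\Gamma(x)\le y\le x+1$.

*The fan.* On $x>0$, $0<y\le\min\{\rho_0x,\Gamma(x)\}$, put

$$(x,y,\varphi,\psi+1)=\lambda V(a),\qquad 0<\lambda\le1,\quad a\ge0 .$$

Both $|\varphi|$ and $|\psi+1|$ are at most $\lambda\le y/(X_0+1)$. The functions therefore extend continuously to the half-axis $y=0$, $x\ge0$, with $\varphi=0$ and $\psi=-1$. This gives (ii).

*The triangle.* On $0\le y\le x+1$, $y\ge\rho_0x$, use linear coordinates $(\lambda,\zeta)$ with $\zeta\le0$:

$$\begin{aligned}x&=X_0(\lambda+\chi\zeta),& y&=(X_0+1)(\lambda+\zeta/\chi),\\ \varphi&=-\eta_0(\lambda-\chi\zeta),& \psi+1&=(1-\eta_0)(\lambda-\zeta/\chi).\end{aligned}$$

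This matches the fan at $\zeta=0$. By (A2), both $y-x$ and $\psi+1-\varphi$ equal $\lambda-\nu\zeta$, so $\varphi=\psi$ on the diagonal. Together with (A5), this gives (i).

*Above the diagonal.* Let $f(x)$ be the common value of $\varphi$ and $\psi$ at $(x,x+1)$. It is increasing. For $x\ge X_0$ this follows from (A5). For $x\le X_0$ it follows from $x=X_0[1+(\chi+\nu)\zeta]$ and $f=-\eta_0[1-(\chi-\nu)\zeta]$. On $y\ge x+1$, put $\varphi=f(x)$ and $\psi=f(y-1)$.

The resulting functions are continuous on the whole quadrant.

### 4. Verification of (iii)

In the net, the exponentials in (A4) cancel in the products $dx\,d\varphi$ and $dy\,d\psi$. Using (A2) and $\theta_+=\chi^4\theta_-$, we obtain the identity of quadratic forms

$$dx\,d\varphi+\theta\,dy\,d\psi=\frac{X_0\eta_0}{\theta_-}\Big[\frac{\theta_+-\theta}{\chi^2}(T\,da)^2+(\theta-\theta_-)(S\,db)^2\Big]\ge0 .\tag{A7}$$

The same identity holds in the fan with $(T\,da,S\,db)$ replaced by $(\lambda\,da,d\lambda)$, and in the triangle with $(d\zeta,d\lambda)$. Above the diagonal the form equals $f'(x)\,dx^2+\theta f'(y-1)\,dy^2\ge0$.

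Now join any two points by a segment with displacement $(\Delta x,\Delta y)$. The region boundaries are straight lines and one strictly concave curve, so they cut the segment into finitely many pieces. On each piece, the derivative of $\Delta x\,\varphi+\theta\Delta y\,\psi$ along the segment is the above form evaluated on $(\Delta x,\Delta y)$. On a piece lying in the half-axis $y=0$, $x\ge0$, the derivative is zero. This continuous function is therefore non-decreasing, which is (iii).

### 5. Conclusion of the proof

Since $X_*$ is strictly decreasing, it suffices to show $\eta\ge X_*^{-1}(X)$. There are three cases.

*Case $X\ge X_0$.* Write $X=G(t)$. Equations (A1) and (A5) give $\eta\ge H(t)$.

*Case $\sqrt{\eta_M}<X<X_0$.* The network still obeys (1) if $\theta_+$ is increased. As $\theta_+\to\infty$, $X_0\to\sqrt{\eta_M}$, so some larger $\theta_+$ gives $X_0=X$. The first case at $t=0$, with (A2), then yields $q\ge\theta_-(1+1/X)$, which is the required bound.

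*Case $X<X_0$ and $X\le\sqrt{\eta_M}$.* Let $B(x)=x+1+\theta_-(x+1)^2/x$, which decreases on $(0,\sqrt{\eta_M}\,]$, and set $N=1/B(X)<1$. Take $\psi=Ny-1$ and

$$\varphi=\max\{N(x+1)-1,\ -\theta_-Ny^2/x\}.$$

The second entry is read as $0$ at the origin and as $-\infty$ at all other points with $x\le0$. Property (ii) is immediate. Property (i) holds because free nodes have $x\le X$, and $NB(x)\ge1$ for $0<x\le X$.

Property (iii) is trivial if $\Delta x=0$, so let $\Delta x>0$. The first entry of the maximum then increases. The second, where finite, decreases by at most $\theta_-N\Delta y^2/\Delta x$, by the Cauchy–Schwarz inequality

$$\frac{(y+\Delta y)^2}{x+\Delta x}\le\frac{y^2}{x}+\frac{\Delta y^2}{\Delta x}.$$

Hence $\Delta x\,\Delta\varphi\ge-\theta_-N\Delta y^2$, which implies (iii). Equation (A1) gives $\eta\ge1-N(X+1)$, which is again $q\ge\theta_-(1+1/X)$.

In every case $X\ge X_*(\eta)$, and Eq. (6) yields Eq. (12).

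## Appendix B: Networks that approach the bound

Fix $t>0$ with $H(t)<\eta_{\rm eq}$, and let $\varepsilon=t/n$. For $0\le j\le i\le n$, place node $(i,j)$ at the point of the net with $(a,b)=(i\varepsilon,j\varepsilon)$. The nodes $(i,i)$ are free, with $E'=(n,n)$, so that $X=G(t)$. The other nodes are bound pairs. There are two kinds of edges:

- *forward edges* of selectivity $\theta_-$, from $(i,j)$ to $(i,j-1)$, and from each $(i,0)$ to the catalytic pair;
- *rejection edges* of selectivity $\theta_+$, from $(i,j)$ to $(i-1,j)$ for $j<i$.

Every edge has $\Delta x,\Delta y>0$. Define

$$Q(a,b)=\theta_-\rho_0\,\mathrm e^{-(\chi-1/\chi)(a-b)}.$$

Equations (A2) and (A4) give

$$\theta_-\frac{dy}{dx}=-\frac{d\varphi}{d\psi}=Q\quad(a\text{ fixed}),\qquad \theta_+\frac{dy}{dx}=-\frac{d\varphi}{d\psi}=\chi^2Q\quad(b\text{ fixed}).\tag{B1}$$

The current ratio $j^W/j^R=\theta\Delta y/\Delta x$ of a lattice edge is therefore a weighted mean of $Q$, or of $\chi^2Q$, over the corresponding coordinate arc. For an edge into the catalytic pair it equals $Q(i\varepsilon,0)$.

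*Positive conductances exist.* Take $n$ so large that $\mathrm e^{(\chi-1/\chi)\varepsilon}\le\chi^2$, and consider a bound node at which $Q=Q_{ij}$. Its outgoing forward edge has ratio at most $Q_{ij}$. Its outgoing rejection edge has ratio greater than $\chi^2Q_{ij}$. Every incoming edge has a ratio strictly between $Q_{ij}$ and $\chi^2Q_{ij}$. Any positive incoming current vector therefore splits uniquely into positive currents on the two outgoing edges.

A free node has one outgoing edge, which takes its total inflow. Starting with a total current $J$ at $E'$ and proceeding in order of decreasing $i+j$, we obtain positive currents that obey all conservation laws. The conductances are $c=j^R/\Delta x>0$. Let $\eta_n$ be the resulting error.

*The error converges.* We evaluate the left side of (A1). Edges into the catalytic pair contribute zero, by (A6). Every other edge contributes

$$j^R\,\Delta\psi\,\Big(\theta\frac{\Delta y}{\Delta x}+\frac{\Delta\varphi}{\Delta\psi}\Big).$$

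By (B1), the bracket is the difference of two means of one smooth function over an arc of parameter length $\varepsilon$. The weights $|dx|$ and $|d\psi|$ are smooth and strictly positive on the compact set $0\le b\le a\le t$. Each mean thus equals the midpoint value up to $O(\varepsilon^2)$, uniformly.

Since $\Delta\psi=O(\varepsilon)$, the edge contributes $j^R\,O(\varepsilon^3)$. Each lattice edge lowers $i+j$ by one, so their currents sum to at most $2nJ$. Hence

$$0\le\eta_n-H(t)=O(n\varepsilon^3)=O(n^{-2}).$$

For large $n$ we have $\eta_n<\eta_{\rm eq}$, and Sec. II B turns the flow into a relay network. Its entropy production $\Sigma(\eta_n,G(t))$ differs from $\Delta\sigma_*(H(t))$ by $O(n^{-2})$.

## Appendix C: Scaling of the optimal front

For $\chi>1$ and $n\ge1$, the standard Laplace transform

$$\int_0^\infty \mathrm e^{-(\chi+1/\chi)t}\,I_n(2t)\,\frac{dt}{t}=\frac{\chi^{-n}}{n}$$

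gives $\int_0^\infty \mathrm e^{-\Omega t}\tau\,dt=1/(\chi-\nu)$. Therefore

$$H(t)=\eta_0(\chi-\nu)\int_t^\infty \mathrm e^{-\Omega s}\tau(s)\,ds ,$$

which decreases to zero.

Write $\tau=\sum_{n\ge0}\nu^n(I_n-I_{n+2})$, with all arguments equal to $2t$. For $\nu\le1$ this gives $I_1/t\le\tau\le I_0+I_1$. For $\nu>1$, the generating function $\sum_{n\in\mathbb Z}\nu^nI_n=\mathrm e^{(\nu+1/\nu)t}$ gives

$$\tau=I_0+\nu I_1+(1-\nu^{-2})\sum_{n\ge2}\nu^nI_n=(1-\nu^{-2})\,\mathrm e^{(\nu+1/\nu)t}+O(\mathrm e^{2t}).$$

In both cases $\ln\tau=\Lambda t+o(t)$, with $\Lambda=\bar\nu+1/\bar\nu<\Omega$. It follows that

$$\ln G=(\Omega+\Lambda)t+o(t),\qquad \ln(1/H)=(\Omega-\Lambda)t+o(t).$$

Since $\Delta\sigma_*=\ln G+o(1)$, we obtain $\alpha_*=(\Omega+\Lambda)/(\Omega-\Lambda)$, which factorises as in Eq. (13).

## Appendix D: The six-state scheme

### 1. Reduction

Let the pair $E'S$ lie at $(x,y)$ and $E$ at $(z,z+1)$, and put $\rho=1+1/X$. The currents on $k,h,\ell,m$ are, respectively,

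$$c_k\big(X-x,\kappa(X+1-y)\big),\quad c_h(x,gy),\quad c_\ell\big(x-z,p(y-z-1)\big),\quad c_m\big(z,g(z+1)\big).$$

The strong maximum principle gives $x<X$, $y>0$ and $z>-1$. For $\eta<\eta_{\rm eq}$,

$$0>J_W-gJ_R=g\,[c_h(y-x)+c_m].$$

Hence $\mu=y/x$ lies in $(0,1)$, and the slope of edge $k$ exceeds $\rho$.

If $q\ge\kappa\rho$, then $\kappa<g$ and $X\ge X_{\rm MM}(\eta)$. The MM curve itself is approached as $c_h\to\infty$ and $c_\ell,c_m\to0$.

It remains to treat $q<\kappa\rho$. Then $\eta_k>\eta$, and conservation gives

$$j_\ell^W-j_m^W=j_m^R-j_\ell^R=(\eta_k-\eta)J>0 .$$

Since $j_m^W>0$, we get $j_\ell^W>0$, so $x>y>z+1$. Then $j_\ell^R>0$, so $j_m^R>0$ and $z>0$. All eight currents are therefore positive, and $0<C<1$. The conservation laws read

$$\eta_k=(1-C)\eta_h+C\eta_\ell,\qquad \eta=(1-C)\eta_h+C\eta_m .$$

Because $\eta_m>\eta_{\rm eq}>\eta$, they imply

$$\eta_h<\eta<\eta_k<\eta_\ell,\qquad \eta_m<\eta_\ell .\tag{D1}$$

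With $\xi(s)=1+(1-\mu)s$, set $w_1=\xi(x)/\xi(X)$, $w_2=\xi(z)/\xi(x)$ and $w_3=1/\xi(z)$. Substitution gives Eqs. (16) and (17), with admissible parameters. Conversely, admissible parameters determine the points and positive conserved currents, and hence a network. This proves Eq. (15).

### 2. Minimal error and scaling

Assume $\delta<2\gamma+\delta_p$, that is, $\kappa p>g^2$. If $\eta<\eta_M$ then $q<\kappa$, so the reduction applies and (D1) gives $g\mu<\kappa$.

In the expression

$$\eta-\eta_h=(\eta_k-\eta_h)\cdot(\eta_\ell-\eta_h)^{-1}\cdot(\eta_m-\eta_h),\tag{D2}$$

the three factors are positive and increase strictly with $w_1$, $w_2$ and $w_3$, respectively. The error therefore exceeds its value at $w=0$, which is

$$\eta^{(0)}(\mu)=\eta_{\rm eq}\Big[1-\frac{p+\kappa-p\mu-\kappa/\mu}{(1+\kappa)(p-g)}\Big],\qquad \frac\kappa p<\mu<\min\Big\{1,\frac\kappa g\Big\}.$$

This function is strictly convex and equals $\eta_M$ at the right endpoint. Its minimum lies at the interior point $\mu_*=\sqrt{\kappa/p}$. Evaluating $\eta$ and $C$ there gives Eq. (18), and shows that $\eta_E<\eta_M$.

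Along any sequence with $\eta\downarrow\eta_E$, strict convexity forces $\mu\to\mu_*$. Equation (D2) then forces $w\to0$. Hence

$$\eta=\eta^{(0)}(\mu)+(1+o(1))(\beta_1w_1+\beta_2w_2+\beta_3w_3),$$

where differentiation of (D2) gives

$$\beta_1=\frac{L\kappa(1-\mu_*)}{(1+\kappa)^2},\qquad \beta_2=\frac{C_ELp(1-\mu_*)}{(1+p\mu_*)^2},\qquad \beta_3=\frac{C_E\,g(1-\mu_*)}{(1+g)^2},$$

$$L=\frac{g(1-\mu_*)(1+p\mu_*)}{(1+g)(p-g)\mu_*}.$$

Since $\eta^{(0)}(\mu)\ge\eta_E$, the inequality of arithmetic and geometric means yields

$$w_1w_2w_3\le(1+o(1))\,\frac{(\eta-\eta_E)^3}{27\beta_1\beta_2\beta_3}.$$

Equality holds asymptotically for $\mu=\mu_*$ and equal values of $\beta_iw_i$.

Using $\kappa=p\mu_*^2$ and Eq. (18),

$$\frac{\beta_1\beta_2\beta_3}{1-\mu_*}=C_E^2\,\eta_{\rm eq}(1-\eta_{\rm eq})(\eta_{\rm eq}-\eta_E)^2 .$$

By Eq. (17), $X_{\rm rel}$ is asymptotic to this quantity times $27/(\eta-\eta_E)^3$. Inserting it into Eq. (6), with $1-r=(\eta_{\rm eq}-\eta)/[\eta_{\rm eq}(1-\eta)]$, gives Eq. (19).

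### 3. Competition between the branches

Let $\delta>\gamma$. A steady state beats the MM curve exactly when $q<\kappa\rho$. In that case (D1) gives

$$g\mu<q<\kappa\rho,\qquad gs_m<ps_\ell .$$

Since $s_m=1+1/z>\rho$ and $s_\ell<\mu$, we find $g\rho<p\mu<p\kappa\rho/g$. This requires $\kappa p>g^2$, which proves the claim of Sec. IV C.

Furthermore, $X>x=y/\mu>1/\mu$, so $\rho<1+\mu<1+q/g$. Combined with $q<\kappa\rho$, this gives $q<1/(\mathrm e^\delta-\mathrm e^\gamma)$, which is the upper bound in Eq. (20).

For the lower bound, take any admissible point and increase $w_2$ until $\eta_\ell$ approaches $\eta_k$. The error rises continuously towards $\eta_m>\eta_{\rm eq}$, while $X$ decreases. Thus $X_{\rm rel}$ is non-increasing on $(\eta_E,\eta_{\rm eq})$. In the mixed regime $\eta_E<\eta_M$, so $X_{\rm rel}$ is bounded on $[\eta_M,\eta_{\rm eq})$, whereas $X_{\rm MM}$ diverges at $\eta_M$. Hence $\eta_c>\eta_M$.

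Finally, fix an admissible point with $\eta<\eta_{\rm eq}$ at $\delta=\gamma$. For $\delta$ slightly above $\gamma$ it remains admissible, keeps the same $X$, and has error below $\eta_M$. It therefore bounds $X_{\rm rel}$ on $[\eta_M,\eta_{\rm eq})$, uniformly as $\delta\downarrow\gamma$. On that interval $X_{\rm MM}>\kappa/(g-\kappa)$, which diverges in the same limit. For $\delta-\gamma$ small enough, the relay branch is thus cheaper throughout.
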